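\documentclass[prd,aps,preprint,floatfix]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{cancel}

\begin{document}

\title{Exact Flavor Protection for Bulk Fermions in Soft Wall Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bulk fermions in soft wall models can have naturally hierarchical masses and exactly flavor universal couplings to all Kaluza-Klein gauge bosons. Each fermion is doubled and coupled to the gradient of the dilaton, which suppresses its Yukawa couplings exponentially without changing its density in the bulk. Tree level meson mixing from gauge boson exchange then vanishes at leading order. The common density can be chosen so that $S=W=Y=0$, and $T$ can be made small without custodial symmetry. At tree level, current electroweak data allow a first gauge boson mode at $0.9$~TeV, compared with $3.2$~TeV in the standard construction with the same Higgs profile. These numbers do not include top loops.
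\end{abstract}

\maketitle

Warped extra dimensions~\cite{RS} can account for the smallness of the electroweak scale and, by placing the fermions at different positions in the bulk, for the pattern of their masses~\cite{GNGP}. The second feature has a price. Fermions with different profiles couple differently to the Kaluza-Klein (KK) gauge bosons, and kaon mixing then requires a KK gluon near $20$~TeV in the hard wall model with anarchic Yukawa couplings~\cite{CFW}. Soft wall models~\cite{soft} are less constrained. Aybat and Santiago showed that a position dependent mass gives their bulk fermions a well defined KK expansion, with a flavor structure close to that of the hard wall. They found that a custodial model passes electroweak precision tests (EWPT) for $m_{KK}\gtrsim 1.5-3$~TeV, depending on the Higgs profile~\cite{AStalk,AS}. Deformed metrics later brought the electroweak bound to about $1$~TeV~\cite{CGQ}, but anarchic flavor raises it to about $3$~TeV even with some tuning~\cite{CGQflavor} (see~\cite{AHJ} for flavor in the soft wall).

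Several ways around the flavor bound are known. Bulk flavor symmetries can remove the dangerous couplings if the mass hierarchy is taken as an input~\cite{GIM}. Partial alignment keeps an explanation of the hierarchy and moves the flavor violation to less sensitive observables~\cite{align}. One can also separate the gauge and fermion KK scales~\cite{ADHS,RR}. The recent light gluon benchmark of~\cite{RR} has a KK gluon at $5.5$~TeV and imposes alignment in the down sector. In this paper we generate the hierarchy from order one parameters in a way that leaves the KK gauge couplings exactly universal, for all quarks and leptons. To our knowledge this has not been achieved before. The fermion profile is then no longer fixed by flavor, and we use it to lower the bound from EWPT.

We work in the fixed background of~\cite{AStalk},
\begin{equation}
ds^2=a^2(z)\left[dx^2-dz^2\right],\qquad a=\frac{L_0}{z},\qquad \Phi=\frac{z^2}{L_1^2},
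\end{equation}
with $z\geq L_0$ and a factor $e^{-\Phi}$ in the matter action. Corrections of order $L_0^2/L_1^2$ are dropped. The bulk gauge group is that of the Standard Model (SM), and the gauge kinetic terms may carry an additional function $K(\Phi)$. In terms of the density $\rho\propto aKe^{-\Phi}$, normalized to $\int dz\,\rho=1$, the gauge boson profiles satisfy
\begin{equation}
-(\rho\chi_n')'=m_n^2\rho\chi_n,\qquad \chi_n'(L_0)=0,\qquad \int dz\,\rho\chi_n\chi_k=\delta_{nk},
\label{gauge}
\end{equation}
with $\chi_0=1$. A zero mode with normalized density $\sigma(z)$ couples to the $n$-th mode with strength $g_n[\sigma]=g\int dz\,\sigma\chi_n$. Let us define
\begin{equation}
P_\sigma(z)=\int_z^\infty dz'\,\sigma(z'),\qquad \langle X,X'\rangle=\int_{L_0}^\infty dz\,\frac{XX'}{\rho}.
\end{equation}
An integration by parts gives $g_n[\sigma]=g\int dz\,(P_\sigma-P_\rho)\chi_n'$ for $n\geq1$. The functions $\sqrt{\rho}\,\chi_n'/m_n$ are orthonormal. They are also complete, since the only function orthogonal to all of them, $1/\sqrt\rho$, is not normalizable. This gives the known sum over the tower~\cite{CGQ},
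\begin{equation}
\sum_{n\geq1}\frac{g_n[\sigma_1]\,g_n[\sigma_2]}{m_n^2}=g^2\,\langle P_{\sigma_1}-P_\rho,\,P_{\sigma_2}-P_\rho\rangle .
\label{sum}
\end{equation}
In particular, $\sum_n(g_n[\sigma_1]-g_n[\sigma_2])^2/m_n^2$ vanishes only if $\sigma_1=\sigma_2$. With one real profile per generation, universal couplings therefore imply equal overlaps with the Higgs and no hierarchy, whatever the background and the bulk masses. To avoid this conclusion, the zero modes must have the same density and point in different directions in flavor space.

Let us then introduce six bulk fermions for each SM representation, all with the same mass $M(z)$. Three of them, which we call active, have Yukawa couplings. The other three, the spectators, do not. This can be enforced by a parity under which the spectators are odd. We also couple the gradient of the dilaton to the flavor current, through a term $\partial_N\Phi\,\bar\Psi\Gamma^N b(\Phi)\Psi$ with $b$ Hermitian. For the rescaled field $\psi=a^2e^{-\Phi/2}\Psi$ the action reads
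\begin{equation}
S=\int d^5x\,\bar\psi\left[i\cancel{\partial}+(\partial_5+i\mathcal{B})\gamma^5-aM\right]\psi ,
\end{equation}
and in the basis (active, spectator) we take
\begin{equation}
\mathcal{B}=\frac{\Phi'}{\Phi}
\begin{pmatrix}0&\kappa\, h\\ \kappa^\dagger h&2\Delta\end{pmatrix},
\qquad h=\frac{2\Phi\Phi_*}{\Phi^2+\Phi_*^2}.
\label{B}
\end{equation}
Here $\kappa$ and $\Delta=\Delta^\dagger$ are $3\times3$ matrices with order one entries. The function $h$ breaks the parity in a smooth layer around the point $z_*$ where $\Phi=\Phi_*$, and we choose $L_0\ll z_*\ll L_1$. Profiles that rotate in flavor space have been studied for split fermions~\cite{twisted}, and Wilson lines have been used to generate neutrino mixing in warped space~\cite{GQW}. Here the rotation will produce the mass hierarchy itself.

For a left-handed (LH) SM fermion we impose $[+]$ boundary conditions on the spectators and $[-]$ on the active fields at $z=L_0$, and take $M>0$ at large $z$. As in~\cite{AStalk}, $[+]$ means that the right-handed (RH) component vanishes and $[-]$ that the LH one does. All signs are reversed for a RH SM fermion. The KK profiles are six component vectors that obey
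\begin{equation}
(\partial_5+i\mathcal{B}\pm aM)f_n^{L,R}=\pm m_nf_n^{R,L}.
\end{equation}
Since $M$ is proportional to the identity, $\mathcal{B}$ is removed by writing $f_n^{L,R}=U\tilde f_n^{L,R}$, with
\begin{equation}
\partial_5U=-i\mathcal{B}\,U,\qquad U(L_0)=1 .
\label{U}
\end{equation}
Each component of $\tilde f_n$ satisfies the single field equations of~\cite{AStalk} with the original boundary conditions, so the spectrum does not depend on $\mathcal{B}$. There are exactly three chiral zero modes,
\begin{equation}
F_i(z)=f(z)\,U(z)\,e_i,\qquad f\propto \exp\Big(\mp\int^z dz'\,aM\Big),
\end{equation}
where the $e_i$ are an orthonormal basis of spectator directions and the upper sign is for LH modes. The matrix $U$ is unitary, and their gauge couplings are therefore
\begin{equation}
g_n^{ij}=g\int dz\,F_i^\dagger F_j\,\chi_n=\delta_{ij}\,g_n[f^2].
\label{universal}
\end{equation}
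This is exact for every KK level, every gauge group and any choice of $\Phi$, $K$, $M$ and $\mathcal{B}$. It remains true after a unitary rotation to the mass basis.

From now on we choose
\begin{equation}
aM=\mp\frac{\rho'}{2\rho},\qquad\mbox{so that}\qquad f^2=\rho ,
\label{flat}
\end{equation}
and the couplings in Eq.~(\ref{universal}) vanish for all $n\geq1$. This is the ideal delocalization of~\cite{ideal}. For $K=1$ it is the point $c_0=1/2$, $c_1=1$ of~\cite{AS}, where it is incompatible with a hierarchy from localization. The massive profiles of the same chirality as the zero modes are $\sqrt\rho\,\chi_nUe_i$, together with a second tower that starts in the active directions. In that tower $\chi_n$ is replaced by the solutions $\tilde\chi_n$ of Eq.~(\ref{gauge}) with $\tilde\chi_n(L_0)=0$.

The Yukawa couplings see only the active components of the zero modes. Let $\epsilon(z)$ be the block of $U(z)$ that maps spectator to active fields. In the variable $s=\log(\Phi/\Phi_*)$ we have $h=\operatorname{sech}s$, and the columns $\xi=(\xi_{\rm ac},\xi_{\rm sp})$ of $U$ satisfy
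\begin{equation}
i\frac{d\xi_{\rm ac}}{ds}=\operatorname{sech}s\;\kappa\,\xi_{\rm sp},\qquad
i\frac{d\xi_{\rm sp}}{ds}=\operatorname{sech}s\;\kappa^\dagger\xi_{\rm ac}+2\Delta\,\xi_{\rm sp}.
\label{RZ}
\end{equation}
The first equation shows that $\epsilon(z)$ tends to a constant matrix $\epsilon$ beyond the layer,
\begin{equation}
\|\epsilon(z)-\epsilon\|\leq2\|\kappa\|\,\frac{z_*^2}{z^2},
\label{tail}
\end{equation}
where $\|\cdot\|$ is the operator norm. In the same way, moving the initial point to $s=-\infty$ changes $\epsilon$ by at most $2\|\kappa\|L_0^2/z_*^2$, apart from a rephasing of the eigenvectors of $\Delta$. We neglect this change.

If $\kappa$ and $\Delta$ are both real and diagonal, Eq.~(\ref{RZ}) is the two level problem solved by Rosen and Zener~\cite{RosenZener}, with the extra dimension in the role of time. Setting $\xi_{\rm sp}=e^{-2i\Delta s}w$ and $x=(1+\tanh s)/2$ for each generation, we get
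\begin{equation}
x(1-x)\,\partial_x^2w+(c-x)\,\partial_xw+\kappa^2w=0,\qquad c=\tfrac12-i\Delta .
\end{equation}
The solution that starts as a spectator is $w={}_2F_1(\kappa,-\kappa;c;x)$, which ends at $w(1)=\Gamma(c)^2/[\Gamma(c-\kappa)\Gamma(c+\kappa)]$. The reflection formula gives $|w(1)|^2=1-\sin^2\pi\kappa/\cosh^2\pi\Delta$, and unitarity then implies
\begin{equation}
|\epsilon_j|=\frac{|\sin\pi\kappa_j|}{\cosh\pi\Delta_j}.
\label{eps}
\end{equation}
The zero mode crosses the layer almost adiabatically and leaves it with an exponentially small active component. The rest of its probability is carried by the spectator, which has the same profile and the same gauge charges.

The suppression does not require $\kappa$ and $\Delta$ to be aligned, as can be seen by the usual continuation to complex time~\cite{Dykhne}. Let $\kappa$ be arbitrary and let $e_j$ be an eigenvector of $\Delta$ with eigenvalue $\Delta_j$. The solution of Eq.~(\ref{RZ}) that behaves as $e^{-2i\Delta_js}(0,e_j)$ for $s\to-\infty$ is analytic in the strip $|\mathrm{Im}\,s|<\pi/2$. Since $\operatorname{sech}s$ decays exponentially and uniformly in any narrower strip, this initial behavior and the limit $\xi_{\rm ac}\to\epsilon e_j$ both hold along every line $s=\tau+i\theta$. On such a line $\|\xi\|$ starts at $e^{2\Delta_j\theta}$ and obeys $d\log\|\xi\|/d\tau\leq\|\kappa\|\,|\mathrm{Im}\operatorname{sech}s|$, where
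\begin{equation}
\int_{-\infty}^{\infty} d\tau\,|\mathrm{Im}\operatorname{sech}(\tau+i\theta)|
=\int_{-\infty}^{\infty} d\tau\,\frac{|\sinh\tau\,\sin\theta|}{\cosh^2\tau-\sin^2\theta}
=\log\frac{1+|\sin\theta|}{1-|\sin\theta|}.
\end{equation}
For $\theta=-\mathrm{sign}(\Delta_j)(\pi/2-\delta)$ this integral is $2\log\cot(\delta/2)\leq2\log(2/\delta)$. Taking $\delta=\|\kappa\|/|\Delta_j|$ we find
\begin{equation}
\|\epsilon e_j\|\leq\left(\frac{2e|\Delta_j|}{\|\kappa\|}\right)^{2\|\kappa\|}e^{-\pi|\Delta_j|},\qquad\mbox{for }|\Delta_j|\geq\|\kappa\| .
\label{general}
\end{equation}

We can now compute the fermion masses. We take a Higgs profile $f_H\propto z^2$, as appropriate for a solution to the hierarchy problem, with zero mode density
\begin{equation}
\sigma_H=a^3e^{-\Phi}f_H^2=\frac{2z}{L_1^2}\,e^{-\Phi}.
\end{equation}
The active doublets and singlets have a bulk Yukawa coupling $\sqrt{L_0}\,\lambda$, with $\lambda$ an anarchic $3\times3$ matrix. Defining $\mu(z)=\sqrt{L_0}\,af_H=\sqrt2\,z/L_1$, we obtain for the up quarks
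\begin{equation}
y_u=\int dz\,\mu\rho\;\epsilon_q^\dagger(z)\,\lambda_u\,\epsilon_u(z)
=I\,\epsilon_q^\dagger\lambda_u\epsilon_u+\mathcal{O}\Big(\frac{z_*}{L_1}\Big),\qquad I=\int dz\,\mu\rho ,
\label{yukawa}
\end{equation}
and similarly for down quarks and leptons. The error follows from Eq.~(\ref{tail}), $\|\epsilon(z)\|\leq1$ and the fact that $\mu\rho$ is at most of order $1/L_1$. For $L_0/L_1=10^{-15}$ and $z_*/L_1=10^{-10}$ it is negligible.

Eq.~(\ref{yukawa}) has the same form as in models based on localization. Mass ratios scale as $\epsilon_{q,i}\,\epsilon_{u,i}$ and quark mixing angles as $\epsilon_{q,i}/\epsilon_{q,j}$. For instance, $\kappa_j=1/2$ and
\begin{equation}
\begin{array}{ll}
\Delta_q=(1.75,\,1.25,\,0),\quad&\Delta_u=(2.5,\,1.0,\,0),\\
\Delta_d=(0.9,\,0.4,\,0),&\Delta_l=\Delta_e=(1.5,\,0.65,\,0)
\end{array}
\label{example}
\end{equation}
give, up to order one factors from $\lambda$, the ratios $6\times10^{-6}:3\times10^{-3}:1$ for up quarks, $10^{-3}:0.02:1$ for down quarks and $3\times10^{-4}:0.07:1$ for charged leptons, with $V_{us}\sim0.2$ and $V_{cb}\sim0.04$. The overall sizes $I\lambda_u\sim1$ and $I\lambda_{d,e}\sim10^{-2}$ are inputs in this example.

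Let us turn to flavor violation. At tree level, four fermion operators of dimension six come from the gauge and Higgs towers. The gauge contribution is flavor blind by Eq.~(\ref{universal}). The couplings of a Higgs KK mode are given by Eq.~(\ref{yukawa}) with a different number $I$. They are proportional to the SM Yukawa matrices, so their neutral part is diagonal in the mass basis. Thus, apart from the error in Eq.~(\ref{yukawa}), there is no tree level contribution to $K$, $D$, $B_d$ or $B_s$ mixing at order $1/m_{KK}^2$. The corresponding bound on the KK gluon disappears.

The fermion towers do leave an effect. Integrating out the up type singlets~\cite{APS} gives the operator $\mathcal{C}_{ij}(\bar q_i\tilde H)\,i\cancel{D}\,(\tilde H^\dagger q_j)$. The two towers couple through the two active blocks of $U$, which are $\epsilon_u$ and a matrix $\tilde\epsilon_u$ with $\tilde\epsilon_u\tilde\epsilon_u^\dagger=1-\epsilon_u\epsilon_u^\dagger$. Summing over $\chi_n$ and $\tilde\chi_n$ as in Eq.~(\ref{sum}) we get
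\begin{equation}
\mathcal{C}=\epsilon_q^\dagger\lambda_u\left[D_+\,\epsilon_u\epsilon_u^\dagger+D_-\,(1-\epsilon_u\epsilon_u^\dagger)\right]\lambda_u^\dagger\epsilon_q ,
\end{equation}
where
\begin{equation}
D_+=\langle J-IP_\rho,\,J-IP_\rho\rangle,\qquad D_-=\langle J,J\rangle,\qquad J(z)=\int_z^\infty dz'\,\mu\rho .
\end{equation}
Since $\mu$ is increasing, $0\leq J-IP_\rho\leq J$ and $D_+\leq D_-$. The $Z$ coupling of the LH up quarks, in units of $g/c_W$, is shifted by $-v^2\mathcal{C}/2$ with $v=174$~GeV. The same calculation applies to the other charged fermions, so that
\begin{equation}
|\delta g_{ij}|\leq\frac{v^2D_-}{2}\,\|\lambda\|^2\,\|\epsilon e_i\|\,\|\epsilon e_j\| .
\label{dg}
\end{equation}
The corrections to the $W$ and Higgs couplings also carry one factor of $\epsilon$ per external fermion. All of them enter tree level meson mixing only at order $1/m_{KK}^4$. They are reduced by taking $\lambda_{d,e}$ small. In models based on localization that choice enhances KK gluon exchange as $1/\lambda_d^2$~\cite{AAZ}, whereas here it has no such cost.

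We now consider the oblique parameters~\cite{BPRS}. When all fermions have a common density $f^2$, Eq.~(\ref{sum}) leads to~\cite{CGQ}
\begin{eqnarray}
\alpha S&=&8s_W^2m_W^2\,\langle P_f-P_\rho,\,P_f-P_H\rangle,\nonumber\\
\alpha T&=&s_W^2m_Z^2\,\langle P_f-P_H,\,P_f-P_H\rangle,\label{oblique}\\
W=Y&=&m_W^2\,\langle P_f-P_\rho,\,P_f-P_\rho\rangle,\nonumber
\end{eqnarray}
where $P_f$ and $P_H$ correspond to $f^2$ and $\sigma_H$. With the choice in Eq.~(\ref{flat}) this becomes
\begin{equation}
S=W=Y=0,\qquad \alpha T=s_W^2m_Z^2\,C,\qquad C=\langle P_H-P_\rho,\,P_H-P_\rho\rangle .
\label{zero}
\end{equation}
The gauge towers give no correction to $Zb\bar b$, since the third generation has the same density as the first two. Using Eq.~(\ref{sum}), $m_n\geq m_1$ and the completeness of the $\chi_n$, we find that for any wall
\begin{equation}
m_1^2\,C\leq\int dz\,\frac{\sigma_H^2}{\rho}-1\leq\frac{\eta}{1-\eta},\qquad\mbox{if }\ \rho\geq(1-\eta)\,\sigma_H .
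\label{chi}
\end{equation}
Thus $T$ is small when the gauge and Higgs zero modes have similar densities. For a linear Higgs profile and $K=1$ they coincide, and the gauge towers give no tree level bound at all. Our flavor mechanism still works in that case if $\lambda$ is multiplied by a function of $\Phi$ that vanishes near the layer. A linear profile, however, does not stabilize the electroweak scale.

For the quadratic profile we take $K=1+r\Phi$. This is the soft wall analog of the infrared brane kinetic terms of~\cite{DHR,Carena}. Such terms were combined with ideal delocalization in~\cite{Carena}, where the fit was done for a universal fermion profile and left aside the splitting needed to explain the masses. We have
\begin{equation}
\rho=\frac{(1+r\Phi)\,e^{-\Phi}}{\mathcal{V}z},\qquad \mathcal{V}=V+\frac r2,\qquad V=\frac12E_1\Big(\frac{L_0^2}{L_1^2}\Big)\approx\log\frac{L_1}{L_0},
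\end{equation}
with $E_1$ the exponential integral. This is $\rho=\eta\rho_0+(1-\eta)\sigma_H$, where $\eta=V/\mathcal{V}$ and $\rho_0$ is the density for $r=0$. Eq.~(\ref{chi}) therefore applies, and $I=\sqrt{\pi/2}\,(1+r/2)/\mathcal{V}$ is of order one for large $r$.

We can be more precise in this background. Since $e^\Phi E_1(\Phi)$ is decreasing, $0\leq P_{\rho_0}\leq P_H=e^{-\Phi}$, and so $0\leq P_H-P_\rho\leq\eta e^{-\Phi}$. The Cauchy-Schwarz inequality gives $J^2\leq P_\rho\int_z^\infty\mu^2\rho\leq(1+r+r\Phi)e^{-2\Phi}/\mathcal{V}$. We insert these bounds in $C$ and $D_-$ and use
\begin{equation}
\frac{dz}{\rho}=\frac{\mathcal{V}L_1^2\,e^{\Phi}\,d\Phi}{2(1+r\Phi)},\qquad
\int_0^\infty\frac{r\,e^{-\Phi}\,d\Phi}{1+r\Phi}=\int_0^\infty d\Phi\,e^{-\Phi}\log(1+r\Phi)\leq\log(1+r),
\end{equation}
where the last step follows from the concavity of the logarithm. The result is
\begin{equation}
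C\leq\frac{\eta^2\log(1+r)}{4(1-\eta)}\,L_1^2,\qquad D_-\leq\frac{1+\log(1+r)}{2}\,L_1^2 .
\label{CD}
\end{equation}
To relate $L_1$ to $m_1$ we use the trial function $\Phi-\int\rho\,\Phi$ in Eq.~(\ref{gauge}). With $\int\rho\,\Phi=(1+r)/2\mathcal{V}$ and $\int\rho\,\Phi^2=(1+2r)/2\mathcal{V}$ it gives
\begin{equation}
m_1^2L_1^2\leq4\left[\frac{1+2r}{1+r}-\frac{1+r}{2V+r}\right]^{-1}\leq4,\qquad\mbox{for }\ 2(V-1)\,r\geq1 .
\label{m1}
\end{equation}

The current fit with $U=0$ is $S=0.01\pm0.07$ and $T=0.02\pm0.05$, with correlation $0.94$~\cite{fit}. At $S=0$ this means $T=0.013\pm0.017$, or $T<0.047$ at $95\%$ C.L. Using $s_W^2m_Z^2/\alpha=0.246~\mathrm{TeV}^2$ and Eqs.~(\ref{zero}), (\ref{chi}), (\ref{CD}) and~(\ref{m1}), we conclude that the tree level oblique constraints are satisfied whenever
\begin{equation}
m_1\geq2.3~\mathrm{TeV}\times\left[\frac{\eta}{1-\eta}\,\min\big\{1,\ \eta\log(1+r)\big\}\right]^{1/2}.
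\label{bound}
\end{equation}
Three examples are
\begin{equation}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
L_0/L_1&\mathcal{V}&r&\eta&\mbox{allowed }m_1\\ \hline
10^{-15}&228&388&0.15&0.91~\mathrm{TeV}\\
10^{-15}&90&111&0.38&1.8~\mathrm{TeV}\\
10^{-6}&90&153&0.15&0.84~\mathrm{TeV}
\end{array}
\label{table}
\end{equation}
For comparison, take $K=1$, the same Higgs profile and light fermions localized near $L_0$, as in~\cite{AStalk}. Then $P_f=0$, $\langle P_\rho,P_H\rangle=L_1^2/4$ and $m_1\approx2/L_1$, so that $S\approx1.53\,(\mathrm{TeV}/m_1)^2$. The same data require $m_1>3.2$~TeV even for the most favorable value of $T$.

The size of $r$ is limited by the five-dimensional coupling near the boundary, $g_5^2/L_0=g^2\mathcal{V}$. The estimate $Ng^2\mathcal{V}/24\pi^3$ for the loop expansion parameter of $SU(N)$ is $0.26$ for $SU(2)$ in the first row of Eq.~(\ref{table}). For color it is about $1$ in that row and $0.4$ in the other two. In the first case the gluons therefore need their own kinetic function, with smaller $r$. This leaves Eqs.~(\ref{universal}) and~(\ref{bound}) unchanged, but gives the quarks a nonzero flavor blind coupling to the KK gluons. In the third case one can take $z_*=10^{-4}L_1$, for which the error in Eq.~(\ref{yukawa}) is at most of order $10^{-5}\|\lambda\|$.

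The remaining tree level effects on EWPT are small. In all three examples, Eqs.~(\ref{CD}) and~(\ref{m1}) give $v^2D_-/2<0.3$ at the quoted masses. With the parameters in Eq.~(\ref{example}), $\|\lambda_u\|\leq1$ and $\|\lambda_{d,e}\|\leq0.02$, Eq.~(\ref{dg}) bounds the shifts of the $Z$ couplings by $1.2\times10^{-4}$ for all charged leptons and down type quarks, including the bottom. The bound is about $2\times10^{-3}$ for the RH charm and smaller for the other light up type quarks. These shifts are below the experimental errors. The relative corrections to the Higgs couplings from the gauge towers are of order $m_Z^2C=\alpha T/s_W^2<2\times10^{-3}$.

Eq.~(\ref{bound}) is a tree level result, whereas the fit of~\cite{AStalk} includes top loops, and we have not carried out the corresponding one loop fit. Their size can be seen in the limit of constant $\mu$, in which each KK level contributes $\Delta T=m_t^4/(8\pi^2\alpha v^2m_n^2)$~\cite{UED}. The sum over levels converges only for a wall steeper than quadratic. A top sector with the quadratic wall would need custodial partners, as in~\cite{AS}, or a Yukawa coupling that decreases in the infrared. For a very steep wall and $\eta\to0$ the masses are proportional to the zeros of the Bessel function $J_1$, so $\sum_nm_n^{-2}=1.84/m_1^2$. Present data then give $m_1\gtrsim1.2-1.4$~TeV for $m_t=163-173$~GeV, and a finite $\eta$ is likely to raise this number. We thus expect the top sector to set the electroweak bound in a complete model.

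The construction also has assumptions of its own. It needs a flavor blind bulk mass and flavor blind boundary terms. These are not spoiled by $\mathcal{B}$, which is removed by Eq.~(\ref{U}) when $\lambda=0$, but Yukawa loops will correct them. Eq.~(\ref{flat}) is a further condition on $M(z)$, needed for $S=W=Y=0$ although not for flavor protection. We have not studied rare decays, dipole moments or the pair production of KK fermions. The last is likely to be important, since the tower built on $\tilde\chi_n$ starts below $m_1$.

Within these limits, a natural explanation of the fermion masses no longer forces the KK gauge bosons to violate flavor or to couple to the SM fermions at all. With Eq.~(\ref{flat}) they are not produced at leading order in quark annihilation, and the first signal of the soft wall would be expected in pair production or in the couplings of the top quark.

\end{document}
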